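# 3D billiards: proof of power-law trapping in the paraboloid billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three-dimensional (3D) billiards with regular and chaotic motion, simulations indicate that the Poincaré recurrence statistics $P(t)$ decays algebraically. We prove power-law lower bounds for the paraboloid billiard of Firmbach, Lange, Ketzmerick and Bäcker, with the opening used in their simulations. The bounds come from a family of marginally unstable periodic orbits that was believed to lie inside the opening. In fact part of it lies outside, and it is transversally stable. The transverse oscillation creates a potential for the drift along the family, whose shape depends on the boundary parameter $b$. We show that: (i) For $b<\sqrt2$, which includes the simulated billiard, orbits near the family contribute exactly $(C_*+o(1))\,t^{-4}$, with an explicit constant. (ii) For $b=\sqrt2$ one has $P(t)\ge c\,t^{-3}$. (iii) For $b$ slightly above $\sqrt2$ one has $P(t)\ge c\,t^{-2-\varepsilon}$, with $\varepsilon$ arbitrarily small. The observed exponent $1.2$ is not derived.

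## I. Introduction

Billiards are among the simplest Hamiltonian systems in which regular and chaotic motion coexist. Transport in such a mixed phase space is commonly measured by the fraction $P(t)$ of orbits that need at least $t$ steps to return to a given region. For area-preserving maps one observes a power law $P(t)\sim t^{-\gamma}$, which is described by Markov tree models [1–3].

For higher-dimensional systems the evidence for a power law is mostly numerical [4–6]. Firmbach, Lange, Ketzmerick and Bäcker [7] introduced a 3D paraboloid billiard and found $\gamma\approx1.2$. They traced the long-trapped orbits to resonance channels at the surface of the central regular region. Partial barriers between such channels were later constructed for a 4D map [8]. These studies give no bound on $P(t)$ as $t\to\infty$. For the billiard of Ref. [7] we know of no earlier proof that the decay is even slower than exponential.

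Exact exponents are known when the trapped motion is integrable. In planar billiards, families of marginally unstable periodic orbits give $\gamma=2$ [9–11]. In higher dimensions there are results for the sphere [12] and for integrable flows [13]. Marginally unstable families were also noticed in the paraboloid billiard [7], but were set aside as lying in the opening.

In this paper we show that one of these families leaves the opening, and we determine the nonlinear dynamics around it. This proves a power-law lower bound for the very function $P(t)$ simulated in Ref. [7]. The planar mechanism does not carry over directly, because the transverse motion exerts a force along the family. The principle is that of the adiabatic magnetic mirror [14], which has also been studied numerically in a planar open billiard [15]. All results below are analytical, and decimal numbers are evaluations of explicit formulas.

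The paper has two parts. Sec. II introduces the billiard and the family and derives a normal form. Sec. III states and proves the results on $P(t)$. A summary is given in Sec. IV, and two calculations are placed in the appendices.

## II. Dynamics near the focal family

### A. Billiard dynamics and Poincaré section

The particle moves with unit speed in the domain

$$0\le z\le 1-\rho(x,y),\qquad \rho=\frac{x^2}{2A}+\frac{y^2}{2B},\qquad A=a^2,\quad B=b^2 .$$

The return map $T$ to the plane $z=0$ is symplectic and preserves the probability measure $d\mu=dx\,dy\,dp_x\,dp_y/(2\pi^2ab)$. The opening is $\Lambda=\{\rho>r^2\}$, with $\mu(\Lambda)=1-r^2$. Throughout we assume

$$1<a<b,\qquad a/\sqrt2<r<1 .$$

Ref. [7] uses $a=1.04$, $b=1.12$, $r=0.8$.

Changing the signs of all four coordinates commutes with $T$ and preserves $\Lambda$. We may therefore replace $T$ by $G=-T$ without changing any recurrence time.

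### B. Focal family

Consider a vertical ray starting at $x=Au$, $y=0$, with $a/\sqrt2<u<\sqrt2/a$. It is reflected through the focus of the parabola in the $x$-$z$ plane, is reflected again at $x=-A/u$, and returns vertically. These periodic orbits form the *focal family*.

On the family $G$ acts as $\xi\mapsto-\xi$, where $\xi=\ln(x/A)$. Since $\rho=\frac A2e^{2\xi}$, an orbit never meets $\Lambda$ if it lies in the *window*

$$|\xi|\le\xi_r=\ln(\sqrt2\,r/a).$$

For the parameters of Ref. [7] the window is approximately $0.994\le x\le1.177$. Its central orbit is the rectangle with vertical sides at $x=\pm1.0816$, for which $\rho=0.5408<r^2=0.64$. So the family is not contained in the opening.

### C. Transverse stability

We use Hamilton's angle characteristic [16]. A reflection with $\mathbf p_{\rm in}-\mathbf p_{\rm out}=\mathbf k$ takes place where the normal is parallel to $\mathbf k$. This is the point $\nabla\Sigma(\mathbf k)$, with

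$$\Sigma(\mathbf k)=k_z+\frac{Ak_x^2+Bk_y^2}{2k_z}.$$

Let primes on coordinates denote the image under $G$. Near the family the three directions of flight are $\mathbf p$, $\mathbf m$ and $-\mathbf p'$, where $p_z,p_z'>0$ and

$$\mathbf m=(-2u\cos\chi,\,-2u\sin\chi,\,u^2-1)/(1+u^2).$$

Set $S=\Sigma(\mathbf p-\mathbf m)+\Sigma(\mathbf m+\mathbf p')$. The chord joining the two reflection points is parallel to $\mathbf m$ exactly when $\partial_uS=\partial_\chi S=0$. Following the first and last segments to $z=0$ gives

$$(x,y)=\frac{\partial S}{\partial(p_x,p_y)},\qquad (x',y')=-\frac{\partial S}{\partial(p_x',p_y')} .$$

To second order in $\chi$ and the horizontal momenta,

$$S=2+A+(B-A)\chi^2+A\Big(up_x-\frac{p_x'}u\Big)+B\chi\Big(up_y-\frac{p_y'}u\Big)+K_u(p)+K_{1/u}(p'),\tag{1}$$

where $4K_u(p)=(1+u^2)(Ap_x^2+Bp_y^2)+(Au^2-2)(p_x^2+p_y^2)$.

In the plane of the family, Eq. (1) gives to first order $p_x'=-u^2p_x$ and

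$$x=Au+\tfrac12[A(1+2u^2)-2]\,p_x,\qquad x'=A/u-\tfrac12[A(1+2u^{-2})-2]\,p_x'.$$

Hence $\xi+\xi'=\beta(\xi)\,xp_x$, with

$$\beta(\xi)=\big[2A-(2-A)\cosh2\xi\big]/A^2 .\tag{2}$$

This function decreases with $|\xi|$. It is positive on the whole family, since at the end $e^{2\xi}=2/A$ one has $A^2\beta=1+3A/2+A^2/4-2/A>0$.

In the transverse direction, eliminating $\chi=-B(up_y-p_y'/u)/[2(B-A)]$ gives

$$p_y'=g\,y+d_+p_y,\qquad y'=d_-y-(1-d_+d_-)\,p_y/g,\tag{3}$$

where

$$d_\pm=\alpha+\lambda^2e^{\pm2\xi},\qquad \lambda=\frac AB,\qquad \alpha=\frac{(B-A)(2-B)}{B^2},\qquad g=\frac{2(B-A)}{B^2}.$$

For $B\le2$ we have $d_\pm>0$, and $d_+d_-$ is largest at the end of the family. With $d=B-A$, its value there is

$$(1-d/2)\,[A^3+2d(2-B)]/B^3<(A^3+3A^2d)/B^3<1 .$$

The family is therefore transversally elliptic. By continuity the same holds on the window for $b$ slightly above $\sqrt2$, and larger $b$ are not considered. The rotation angle $\psi(\xi)\in(0,\pi/2)$ is given by

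$$\cos^2\psi=d_+d_-=(\alpha+\lambda^2)^2+4\alpha\lambda^2\sinh^2\xi .\tag{4}$$

Thus $\psi$ has a nondegenerate maximum at $\xi=0$ for $b<\sqrt2$, is constant for $b=\sqrt2$, and has a nondegenerate minimum for $b>\sqrt2$.

### D. Normal form

Define $v(\xi)>0$ by $v^2=(g/\sin\psi)\sqrt{d_-/d_+}$, and set

$$\eta=-xp_x+(\partial_\xi\ln v)\,yp_y,\qquad \zeta=(vy,\,-p_y/v),\qquad J=|\zeta|^2/2 .$$

Up to the overall sign of the symplectic form, $(\xi,\eta,\zeta)$ are canonical coordinates. We write $O_k$ for analytic functions that vanish to order $k$ in $(\eta,\zeta)$, for $\xi$ in a neighborhood of the window. Equations (2) and (3) become

$$\xi'=-\xi-\beta\eta+O_2,\qquad \eta'=-\eta+O_2,\qquad \zeta'=R_{\psi(\xi)}\zeta+O_2,\tag{5}$$

where $R_\psi$ is the rotation generated by $\psi J$. Let $\iota(\xi,\eta,\zeta)=(-\xi,-\eta,\zeta)$, and let $\Phi_H$ be the time-one map of a Hamiltonian $H$.

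**Lemma.** *Let $n\ge3$, and suppose that $2j\psi(\xi)\notin\pi\mathbb Z$ on the window for all integers $j$ with $2\le2j\le n$. After an analytic canonical change of coordinates $\mathrm{id}+O_2$, which commutes with $\zeta\mapsto-\zeta$,*

$$G=\iota\circ\Phi_H\circ(\mathrm{id}+O_n),\qquad H=H_2+O_3,\qquad H_2=\tfrac12\beta(\xi)\eta^2+\psi(\xi)J .\tag{6}$$

*Here $H$ depends only on $(\xi,\eta,J)$ and $H\circ\iota=H$.*

The proof is given in Appendix A. For $n=3$ the hypothesis always holds, because $0<\psi<\pi/2$.

To remove the alternating sign we follow the sequence $\iota^jG^jw$ for a point $w$. For $n=3$, one step of this sequence is

$$\begin{aligned}\xi&\mapsto\xi+\beta\eta+O_2,\\ \eta&\mapsto\eta-\tfrac12\beta'\eta^2-\psi'J+O_3,\\ \zeta&\mapsto R_{\psi(\xi)+g_1(\xi)\eta}\,\zeta+O_3,\end{aligned}\tag{7}$$

with an analytic function $g_1$. Primes on $\beta$ and $\psi$ are derivatives.

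So the orbit drifts along the family in the potential $J\psi(\xi)$. Since $\rho=\frac A2e^{2\xi}+O_2$, it meets $\Lambda$ when the drift carries it out of either end of the window.

## III. Stickiness and power-law trapping

### A. Poincaré recurrence statistics

Let $P(t)$ be the fraction of points of $\Lambda$ with recurrence time at least $t$. For any point $w$, let $t_\Lambda(w)\ge0$ be the first time its orbit lies in $\Lambda$. Invariance of $\mu$ gives

$$\mu(t_\Lambda=j)=\mu(t_\Lambda\ge j)-\mu(t_\Lambda\ge j+1)=\mu(\Lambda)P(j+1),$$

see also Ref. [17]. As $P$ is nonincreasing,

$$\mu(t_1\le t_\Lambda<t_2)\le(t_2-t_1)\,\mu(\Lambda)\,P(t_1).\tag{8}$$

Summing the identity also shows that $\sum_tP(t)<\infty$, so a pure power law must have $\gamma>1$.

Let $V$ be a sufficiently small neighborhood of the window and of its mirror image at $x<0$, chosen symmetric under the sign change. Let $P_V(t)$ be the fraction of points of $\Lambda$ whose next $t-1$ iterates lie in $V\setminus\Lambda$. This is the contribution of the family, and $P(t)\ge P_V(t)$.

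### B. Long-trapped orbits

For $e>\psi(\xi_r)$ define

$$\tau(e)=2\int_{0\le\xi\le\xi_r,\ \psi(\xi)<e}\frac{d\xi}{\sqrt{2\beta(\xi)\,[e-\psi(\xi)]}} .$$

This is the time spent in the window by a trajectory of $H_2$ with $J=1$ and energy $e$.

**Theorem.** *Let $1<a<b$ and $a/\sqrt2<r<1$.*

*(i) If $b<\sqrt2$, then*

$$\lim_{t\to\infty}t^4P_V(t)=C_*=\frac{2}{\pi ab\,(1-r^2)}\int_{\psi(\xi_r)}^\infty\tau(e)^4\,de\in(0,\infty).\tag{9}$$

*In particular, for $a=1.04$, $b=1.12$, $r=0.8$ one has $P(t)>0.14\,t^{-4}$ for all large $t$.*

*(ii) If $b=\sqrt2$, then $P(t)\ge c\,t^{-3}$ for some $c>0$.*

*(iii) For every $\varepsilon>0$ there is an open set of parameters $(a,b,r)$ for which $P(t)\ge c\,t^{-2-\varepsilon}$ with some $c>0$. It contains $(1.04,\,b,\,0.8)$ for all $b>\sqrt2$ sufficiently close to $\sqrt2$.*

We now prove the three parts in turn. The constants $c$, $C$ and those implied by $\lesssim$ and $\asymp$ may depend on $a,b,r,n$, but not on $t$ or on the small quantities $s,\delta$ used below.

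#### (i) Crossing a potential hill

Let $m(t)$ be the measure of the points whose first $t$ orbit points lie in $V\setminus\Lambda$. We call $s=\sqrt{H_2}\asymp|\eta|+|\zeta|$ the *size* of a point. By Eq. (7), $H_2$ changes by $O(s^4)$ per step, so $s^{-2}$ changes by $O(1)$ per step. We treat three ranges of size.

*Small size.* Let $s\le L/t$ with $L$ fixed. In the variables $(\xi,t\eta,t^2J)$, Eq. (7) is an Euler step of length $1/t$ for the flow of $H_2$ at fixed $J$, with local error $O(t^{-2})$. By Gronwall's inequality the orbit follows this flow within $O(1/t)$ for $t$ steps.

Almost every trajectory of the flow leaves the window transversally at a time different from $1$. By bounded convergence, the contribution of these points to $t^3m(t)$ tends to $2/(\pi ab)$ times the volume of those $(\xi,\eta,J)$ with $H_2\le L^2$ that stay in the window for time $1$. The prefactor accounts for the normalization of $\mu$, the angle of $\zeta$ and the mirror image.

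We compute this volume for $L=\infty$. The flux into each end of the window is $dH_2\,dJ=J\,de\,dJ$, where $e=H_2/J$, and the passage time is $\tau(e)/\sqrt J$. The flux of trajectories that stay longer than $\sigma$ is therefore

$$2\int de\int_0^{\tau(e)^2/\sigma^2}J\,dJ=\sigma^{-4}\int\tau^4\,de .$$

Integrating over $\sigma>1$ gives the volume $\frac13\int\tau^4de$. It is finite, because $\tau$ has only a logarithmic singularity at $e=\psi(0)$ and decays like $e^{-1/2}$.

*Intermediate size.* Take a point of size $s$ whose orbit stays in $V\setminus\Lambda$ for $j$ steps both forwards and backwards. We claim that

$$R^2:=\xi^2+\eta^2/s^2\lesssim s^2+e^{-csj}.\tag{10}$$

For $j\le2/s$ this is trivial. It also suffices to consider $j\le s^{-3/2}$, so that the size stays comparable to $s$.

Keep $s$ fixed and put $f=\xi\eta/s$. By Eq. (7), the increment of $\xi\eta$ is

$$\beta\eta^2-\tfrac12\xi\beta'\eta^2-\xi\psi'J+O(s^3R).$$

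Equations (2) and (4) give $-\xi\beta'\ge0$ and $-\xi\psi'\ge c\xi^2$. As $\eta^2+J\asymp s^2$, the increment of $f$ is at least

$$csR^2-Cs^3,\qquad\text{with } R^2\ge|f| .$$

A value of $|f|$ above a large multiple of $s^2$ therefore grows at rate $cs$. It does so forwards in time if $f>0$ and backwards if $f<0$. Since $f$ is bounded, $|f|\lesssim s^2+e^{-csj}$ at our point and during the next $1/s$ steps.

Summing the increments over these steps shows that $R^2$ obeys the same bound at one of them. As $R$ changes by $O(sR+s^2)$ per step, Eq. (10) follows.

Now apply Eq. (10) at the middle of an orbit segment of length $t$. Middle points of size between $s$ and $2s$ have measure $\lesssim s^3(s^2+e^{-cst})$. Summing over dyadic sizes from $L/(2t)$ to $t^{-2/3}$ gives

$$O\big(e^{-cL}t^{-3}+t^{-10/3}\big).$$

*Large size.* Suppose that the middle point has size at least $t^{-2/3}$. Then $s\gtrsim t^{-2/3}$ along the whole segment. By Eq. (10), $|\xi|\lesssim s$ and $|\eta|\lesssim s^2$ during the next $t/4$ steps.

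We use a cone argument of the kind familiar from normal hyperbolicity [18]. Compare two such orbits whose middle points differ only in $\xi$. Let $s$ be the current size of the first, and put $\kappa^2=|\psi''(0)|/[\beta(0)\psi(0)]$. From the differences $\delta\xi,\delta\eta,\delta\zeta$ form

$$U_\pm=\delta\xi\pm\frac{\delta\eta}{\kappa s},\qquad W=\frac{|\delta\zeta|}{\sqrt s}.$$

Initially the differences lie in the cone $|U_+|\ge\max(|U_-|,W)$.

Suppose that they lie in the cone and that the two sizes are comparable. Then $|U_+|\lesssim s$ and $|\delta\zeta|\lesssim s^{3/2}$, so the sizes agree up to a factor $1+O(\sqrt s)$. Differentiating Eq. (7) along the line between the two points gives

$$\begin{aligned}U_\pm&\mapsto(1\pm\beta(0)\kappa s)\,U_\pm+O(s^{3/2}|U_+|),\\ W&\mapsto W+O(s^{3/2}|U_+|).\end{aligned}$$

For small $V$ both assumptions thus hold again at the next step, and $|U_+|$ grows by a factor of at least $1+cs$.

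Since $U_+$ remains bounded, the initial difference in $\xi$ is $O(e^{-ct^{1/3}})$. By Fubini's theorem, the middle points of large size have measure $O(e^{-ct^{1/3}})$.

*Conclusion.* Letting $t\to\infty$ and then $L\to\infty$ gives

$$t^3m(t)\to\frac{2}{3\pi ab}\int\tau^4de=\tfrac13\mu(\Lambda)C_* .$$

The difference $m(t)-m(t+1)$ is the measure of the points outside $V\setminus\Lambda$ whose next $t$ iterates lie inside. It is nonincreasing in $t$. Comparing it with its averages over $[(1-\epsilon)t,t]$ and $[t,(1+\epsilon)t]$, and letting $\epsilon\to0$, shows that it is asymptotic to $\mu(\Lambda)C_*t^{-4}$.

Among these points, those outside $\Lambda$ enter $V$ with a size bounded below. They belong to the large-size case and are negligible. This proves Eq. (9).

For $e>\psi(0)$ we have $\tau(e)\ge2\xi_r/\sqrt{2\beta(0)[e-\psi(\xi_r)]}$. Hence

$$C_*\ge\frac{8\,\xi_r^4}{\pi ab\,(1-r^2)\,\beta(0)^2\,[\psi(0)-\psi(\xi_r)]}.$$

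For the parameters of Ref. [7], $\xi_r>0.084$ and $\beta(0)<1.065$. By Eq. (4), $\cos^2\psi$ runs from $0.68120$ to $0.68293$ across the half window, so $\psi(0)-\psi(\xi_r)<0.0019$. This gives $C_*>0.14$. ∎

#### (ii) Drift in a flat potential

For $b=\sqrt2$ we have $\psi'=0$, and much larger transverse amplitudes remain trapped. The first two components of Eq. (7) are even in $\zeta$ and the third is odd. Therefore

$$\begin{aligned}\xi&\mapsto\xi+\beta\eta+O(\eta^2+J),\\ \eta&\mapsto\eta-\tfrac12\beta'\eta^2+O(|\eta|^3+|\eta|J+J^2),\\ J&\mapsto J\,[1+O(\eta^2+J)].\end{aligned}$$

Take $\eta=O(1/t)$ and $J\le j_0/t$. By Gronwall's inequality, $(\xi,t\eta)$ follows the flow of $\beta\eta^2/2$ within $O(j_0+1/t)$ for up to $2t$ steps.

Choose a small box of initial values $(\xi,t\eta)$ whose trajectories leave the window at a time close to $3/2$. For small fixed $j_0$ and large $t$, all corresponding points have $t\le t_\Lambda<2t$. Their measure is $\asymp t^{-2}$, and Eq. (8) gives $P(t)\gtrsim t^{-3}$. ∎

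#### (iii) Trapping in a potential well

For $b>\sqrt2$ the orbits oscillate in a well. Those whose turning point barely reaches the opening can miss it for many oscillations. We assume three conditions.

- **(a)** The hypothesis of the Lemma holds for some $n>10$.
- **(b)** The time average $\bar\psi(e)$ of $\psi$ along the closed curve $\beta\eta^2/2+\psi=e$ has nonzero derivative at $e_r=\psi(\xi_r)$.
- **(c)** In the coordinates of the Lemma, at $\xi=\xi_r$ and $\eta=0$, the part of $\rho$ that is quadratic in $\zeta$ depends on the polar angle $\vartheta$ of $\zeta$.

These conditions are open in $(a,b,r)$. Appendix B verifies them for any given $n$ when $a=1.04$, $r=0.8$ and $b$ is close enough to $\sqrt2$. It therefore suffices to prove that they imply

$$P(t)\gtrsim t^{-2-32/(n-10)} .\tag{11}$$

*Tori.* The map $G_0=\iota\circ\Phi_H$ is integrable. We label its tori by $s=\sqrt J$ and $e=H/J$, with $e$ close to $e_r$. After rescaling $\eta$ by $s$, their projections to the $(\xi,\eta)$ plane are closed curves that depend smoothly on $(s,e)$ up to $s=0$.

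Let $\varphi$ be the uniformly advancing angle on such a curve. Removing the oscillating part of the transverse rotation gives a second uniform angle $\theta=\vartheta-\Theta(\varphi,s,e)/s$, with $\Theta$ smooth. Then

$$G_0:\ (\varphi,\theta)\mapsto(\varphi+\pi+\omega_1,\ \theta+\omega_2),\qquad \omega_1\asymp s,\quad \omega_2=\bar\psi(e)+O(s).$$

Both $\omega_1/s$ and $\omega_2$ are smooth up to $s=0$, and $d\mu\asymp s^2\,ds\,de\,d\varphi\,d\theta$.

On each torus $\rho=\rho_0(\varphi)+s^2\rho_1(\varphi,\vartheta)$, where $\rho_0=\frac A2e^{2\xi}$ has a single nondegenerate maximum. Maximize first over $\varphi$. By (c), the result is a constant plus $s^2$ times a nonzero second harmonic in $\vartheta$, up to a smooth term $O(s^3)$.

Consequently the maximum $F(s,e)$ of $\rho$ on the torus is smooth. Taking $\vartheta$ modulo $\pi$, we have

$$F-\rho\asymp|\varphi-\varphi_*|^2+s^2|\vartheta-\vartheta_*|^2 .\tag{12}$$

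Moreover $F(0,e_r)=r^2$ and $\partial_eF(0,e_r)>0$. So $(\omega_1,F)$ are regular coordinates on the set of tori. By (b), $|\partial\omega_2/\partial F|\asymp1$ at fixed $\omega_1$.

*Comparison with the billiard.* For small $s_0$ put $\delta=s_0^{(n-2)/4}\ll s_0^2$ and $t_2=\lfloor1/\delta\rfloor$. Let $\mathcal U$ be the union of the tori with

$$s_0\le\omega_1\le2s_0,\qquad r^2+2\delta\le F\le r^2+3\delta .$$

By Eq. (6), $G$ and $G_0$ differ by $O(s_0^{n-2})$ in the coordinates $(s,e,\varphi,\theta)$. The frequencies and $\rho$ are uniformly Lipschitz in these coordinates. For $j\le t_2$ and $w\in\mathcal U$ it follows that

$$|\rho(G^jw)-\rho(G_0^jw)|\lesssim j^2s_0^{n-2}\le\delta^2 .$$

Define two caps in $\mathcal U$,

$$\mathcal C_-=\{F-\rho<\delta\},\qquad \mathcal C_+=\{F-\rho<4\delta\}.$$

The billiard orbit is in $\Lambda$ whenever the $G_0$-orbit is in $\mathcal C_-$. It is outside $\Lambda$ whenever the $G_0$-orbit is outside $\mathcal C_+$. By Eq. (12), each cap has area $\asymp\delta/s_0$ on each torus, so $\mu(\mathcal C_\pm)\asymp s_0^2\delta^2$.

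*Counting returns.* A point of $\mathcal C_-$ can return to $\mathcal C_-$ at time $j\le t_2$ only if $j\omega_1$ is within $O(\sqrt\delta)$ of $\pi\mathbb Z$ and $j\omega_2$ is within $O(\sqrt\delta/s_0)$ of $\pi\mathbb Z$.

The admissible $\omega_1$ have measure $\lesssim\sqrt\delta\,(js_0+1)/j$. For each of them, the admissible $F$ have measure $\lesssim\sqrt\delta/(s_0j)$, because $j\delta\le1$. Dividing by the total area $s_0\delta$ in the $(\omega_1,F)$ plane gives

$$\sum_{j=1}^{t_2}\frac{\mu(\mathcal C_-\cap G_0^{-j}\mathcal C_-)}{\mu(\mathcal C_-)}\lesssim\sum_{j=1}^{t_2}\Big(\frac1{s_0j}+\frac1{s_0^2j^2}\Big)\lesssim s_0^{-2}.$$

We now use the second-moment method [19]. Let $N(w)$ count the visits of the $G_0$-orbit to $\mathcal C_-$ before time $t_2$. Then

$$\int N\,d\mu=t_2\,\mu(\mathcal C_-),\qquad \int N^2d\mu\lesssim s_0^{-2}\,t_2\,\mu(\mathcal C_-).$$

The Cauchy–Schwarz inequality yields $\mu(N>0)\gtrsim s_0^2\,t_2\,\mu(\mathcal C_-)$.

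On the other hand, the points that visit $\mathcal C_+$ before time $t_1$ have measure at most $t_1\mu(\mathcal C_+)$. Choosing $t_1=\lfloor c\,s_0^2t_2\rfloor$ with $c$ small, we obtain

$$\mu(t_1\le t_\Lambda<t_2)\gtrsim s_0^2\,t_2\,\mu(\mathcal C_-).$$

By Eq. (8), $P(t_1)\gtrsim s_0^4\delta^2\asymp s_0^8\,t_1^{-2}$. Since $t_1\asymp s_0^{-(n-10)/4}$, $s_0$ is arbitrary and $P$ is monotone, Eq. (11) follows. ∎

## IV. Summary and outlook

The 3D paraboloid billiard contains a transversally elliptic family of marginally unstable periodic orbits that is only partly covered by the opening. Its transverse rotation angle acts as a potential for the motion along the family. The potential is a hill, flat or a well according to the sign of $b-\sqrt2$, and this leads to lower bounds with exponents $4$, $3$ and $2+\varepsilon$.

For the billiard and opening of Ref. [7], exponential and stretched-exponential decay are now excluded, and any asymptotic power law must have $1<\gamma\le4$. The contribution of the family is known exactly. It is far smaller than the observed $t^{-1.2}$, so neglecting it does not affect the numerical conclusions of Ref. [7].

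We have not derived the exponent $1.2$, and the upper bound in Eq. (9) concerns only orbits near the family. All three results require an opening that covers part of the family but not all of it. Proving an algebraic contribution from the resonance channels around the central regular region remains open. A natural next step is to remove the $\varepsilon$ in (iii) by KAM theory, which would show that the recurrence time has infinite variance.

## Appendix A: Proof of the normal form

We show by induction on $k\le n$ that $G=\iota\circ\Phi_H\circ E$ with $E=\mathrm{id}+O_k$ and $H$ of the stated form. For $k=2$ this is Eq. (5). All functions below are even in $\zeta$.

The map $E$ is canonical and close to the identity. It has a generating function in mixed variables whose nontrivial part $f$ satisfies $df=O_k$. The derivatives in $\eta$ and $\zeta$ give $f=f_0(\xi)+O_{k+1}$, and the derivative in $\xi$ shows that $f_0$ is constant. Hence

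$$E=\mathrm{id}+X_f+O_{k+1},$$

where $f$ is now homogeneous of degree $k+1$ in $(\eta,\zeta)$ and $X_f$ is its Hamiltonian vector field.

Let $h$ be another function of this type, and put $\Gamma(\xi,\eta,\zeta)=(-\xi,-\eta,R_{\psi(\xi)}\zeta)$. Since $h\circ\iota\circ\Phi_H=h\circ\Gamma+O_{k+2}$, conjugating $G$ by $\Phi_h$ replaces $f$ by $f+h-h\circ\Gamma$.

Expand $f$ in harmonics $e^{2ij\vartheta}$ with $|2j|\le k+1$, where $\vartheta$ is oriented along the rotation. As $\psi$ is even, composition with $\Gamma^2$ multiplies the harmonic $f_j$ by $e^{4ij\psi}$. For $j\ne0$ this factor differs from $1$ by hypothesis, and

$$h_j=-\frac{f_j+f_j\circ\Gamma}{1-e^{4ij\psi}}$$

removes $f_j$.

For $j=0$, taking $h$ to be minus one half of this harmonic leaves only its $\iota$-even part $\bar f(\xi,\eta,J)$. Both $\bar f$ and $H$ depend on $\zeta$ only through $J$, so their Poisson bracket is $O_{k+2}$. Therefore

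$$\Phi_H\circ\Phi_{\bar f}=\Phi_{H+\bar f}\circ(\mathrm{id}+O_{k+1}),$$

which completes the induction step. Each change of coordinates $\Phi_h$ is $\mathrm{id}+O_2$. ∎

## Appendix B: Nondegeneracy of the well

Let $a=1.04$, $r=0.8$ and $b\downarrow\sqrt2$. In the limit, $\alpha=0$, $\lambda=A/2=0.5408$ and $\cos\psi=\lambda^2$. By continuity it suffices to check each condition there.

**Condition (a).** The number $\lambda^2$ is rational and differs from $0,\pm\frac12,\pm1$. By Niven's theorem [20], $\psi/\pi$ is irrational. So (a) holds for any given $n$ once $b$ is close enough to $\sqrt2$.

**Condition (b).** Let $2\pi k(e)$ be the area enclosed by $\beta\eta^2/2+\psi=e$. The period is $2\pi k'$, so the mean of $\beta\eta^2$ is $k/k'$. Hence

$$\bar\psi=e-\frac{k}{2k'},\qquad \bar\psi'=\frac12+\frac{kk''}{2k'^2}.$$

The last expression is unchanged by shifting or rescaling the potential. By Eq. (4), $(\psi-\psi(0))/|\alpha|$ converges analytically to a positive multiple of $q^2$, where $q=\sinh\xi$. For the potential $q^2$, Eq. (2) gives

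$$k(e)\propto\int_{-\sqrt e}^{\sqrt e}\frac{\sqrt{e-q^2}\;dq}{\sqrt{1-(\nu-1)q^2-\nu q^4}},\qquad \nu=\frac{2(2-A)}{3A-2}>1 .$$

The inverse square root has nonnegative Taylor coefficients, and its series converges wherever $\beta>0$. Thus $k$ is a power series in $e$ with nonnegative coefficients, and $\bar\psi'\ge\frac12$ in the limit.

**Condition (c).** We need the map to second order in the transverse variables, with $p_x$ itself of second order. Set $B=2$ and

$$\ell=up_y,\qquad \ell'=p_y'/u,\qquad \Pi=(1-\lambda)\,xp_x/\lambda^2 .$$

From Eq. (1), $\chi=-(\ell-\ell')/[2(1-\lambda)]$, and $\partial_uS=0$ becomes

$$\Pi+\Pi'=\ell^2-\ell'^2.\tag{B1}$$

The first reflection point has $x$-coordinate $A(p_x-m_x)/(p_z-m_z)$. Expanding it and following the ray to $z=0$, and doing the same for the second point, gives

$$\begin{aligned}\xi&=\ln u-\frac{\chi^2}2+\frac{\ell^2}4+\frac{\lambda\Pi}{2(1-\lambda)}+\frac{\ell^2-\Pi}{4u^2},\\ \xi'&=-\ln u-\frac{\chi^2}2+\frac{\ell'^2}4-\frac{\lambda\Pi'}{2(1-\lambda)}+\frac{u^2(\ell'^2+\Pi')}{4}.\end{aligned}$$

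Adding these and using Eq. (B1),

$$\xi+\xi'=-\chi^2+\frac{\ell^2+\ell'^2}4+\frac{\lambda(\Pi-\Pi')}{2(1-\lambda)}+\frac{\cosh2\xi}2\,(\ell^2-\Pi).\tag{B2}$$

Now express the original variables in the coordinates of the Lemma, at $\eta=0$. Choose a complex transverse coordinate $Z$ such that, to leading order, $\ell=Z+\bar Z$ and $Z'=e^{i\psi}Z$. Let $X(\xi)$ and $Y(\xi)$ be the coefficients of $Z^2$ in the original $\xi$ and in $\Pi$.

Equation (B1) gives $Y(\xi)+e^{2i\psi}Y(-\xi)=1-e^{2i\psi}$. As $e^{4i\psi}\ne1$, the unique solution is $Y=-i\tan\psi$. In the same way, Eq. (B2) gives

$$2\lambda^2X=\frac{1+\lambda}{2(1-\lambda)}+\frac{\lambda^2}2-\frac{1-\lambda^4}{\lambda(1-\lambda)}+\frac{\cosh2\xi}{2\lambda^2}.$$

By Eq. (3), $y=u(\ell'-\lambda^2\ell)/(1-\lambda)$. The coefficient of $Z^2$ in $\rho=x^2/(2A)+y^2/4$ is therefore

$$u^2\left[2\lambda X-\frac{1-\lambda^4}{4(1-\lambda)^2}\right].$$

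At the edge of the window $\cosh2\xi_r\approx1.0142$, so $X\approx-0.213$ and the bracket is approximately $-1.31$. It is nonzero, which proves (c).
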